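\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{Mahler numbers are not $U$-numbers:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem, announced by Zorin, that no Mahler number
is a $U$-number. It covers his generalized systems and their singular points,
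and it gives the transcendence measure. The only tools taken from transcendence
theory are Siegel's lemma and Liouville's inequality.

Earlier proofs use elimination theory twice, for a multiplicity estimate and for
a criterion of algebraic independence. We replace both uses by one elementary
construction, a product of auxiliary functions of geometrically decreasing
degrees.
\end{abstract}

\section{Introduction}

We study the values of solutions $f=(f_1,\dots,f_n)\in\Qb[[z]]^n$, convergent
near $0$, of systems
\begin{equation}\label{system}
a(z)f(z)=A(z)f(p(z))+B(z).
\end{equation}
Here $p\in\Qb(z)$ has degree $d$ and vanishes at $0$ to order $\delta\ge2$. The
scalar $a$, the square matrix $A$ and the column $B$ have entries in $\Qb[z]$,
and $\det A\ne0$. We put
\[
t=\trdeg_{\C(z)}\C(z,f_1,\dots,f_n).
\]
Algebraic functions have algebraic values, so we assume $t\ge1$. This forces
$a\neq0$. When $p(z)=z^d$, the numbers $f_1(\alpha)$ with $\alpha$ algebraic and
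$0<|\alpha|<1$ are the \emph{Mahler numbers}.

For $P\in\Z[X]$, let $h(P)$ be the logarithm of the largest absolute value of
its coefficients. A number $\xi$ is a \emph{$U$-number} if there is a $\Delta$
such that, for every $w$, infinitely many $P\in\Z[X]$ of degree at most $\Delta$
satisfy $0<|P(\xi)|<e^{-wh(P)}$. Our aim is a simple proof of the theorem stated
in the introduction of Zorin's paper~\cite{Z}.

\begin{theorem*}
No Mahler number is a $U$-number.
\end{theorem*}

We prove it in the full form of \cite[Theorem~20]{Z}, which is
Theorem~\ref{thmU} below. That form allows every rational $p$ with $d=\delta$,
imposes no regularity condition on $\alpha$, and gives a measure whose logarithm
is polynomial in the degree. We also recover part, but not all, of the measures
for subvarieties stated in~\cite{Z}. Remark~\ref{scope} says exactly which part.

Special cases of the theorem are due to Adamczewski and Cassaigne~\cite{AC},
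Adamczewski and Bugeaud~\cite{AB}, and Bell, Bugeaud and Coons~\cite{BBC}. For
algebraically independent functions at regular points it follows from the
measures of Becker~\cite{Be} and Nishioka~\cite[Chapter~4]{Ni}. The argument
of~\cite{Z} combines the multiplicity estimate of~\cite{Z2}, Philippon's
$K$-functions~\cite{Ph} and a criterion of Jadot. The closest work is the recent
proof of Adamczewski and Faverjon~\cite{AF25,AF26} for $p(z)=z^d$. It uses
Nishioka's multiplicity estimate in a form due to Fernandes, Nesterenko's
elimination theory, and a desingularization theorem for Mahler operators. The
same authors~\cite{AF23} have a more elementary proof of Nishioka's theorem on
transcendence degrees, but that paper gives no measure.

Our idea is the following. Substituting $p(z)$ for $z$ multiplies the order of
an auxiliary function by $\delta$. We treat the orders so obtained as the place
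values of a numeration system. Multiplying auxiliary functions, with digits as
exponents, then produces a function of \emph{any} prescribed order. The low
places can be filled with functions of low degree, so the degree of the product
stays small. Functions of distinct orders are linearly independent, and counting
them proves the multiplicity estimate. The same products, evaluated at a point,
give polynomials whose values have any prescribed size. From these we obtain a
whole basis of small polynomials, and Cramer's rule ends the proof.

I have not seen these products used in this way before. The other ingredients
are known. The auxiliary function of Proposition~\ref{small} is the usual one in
Mahler's method \cite{Ni,To,Z}. The last step is Siegel's determinant argument,
arranged as it is for $E$-functions in \cite{La} and \cite[Section~3]{AF25}.
Singular points are removed by differentiation, as in \cite[Section~5]{BBC}
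and~\cite{Z}. That linear forms of known size can replace independent small
forms is the principle behind Nesterenko's linear independence criterion; see
\cite{Fi} for its reading as a transference theorem and \cite{Ch} for its
application to polynomials.

Section~\ref{secResults} states the measures, and Section~\ref{secU} deduces the
theorem on $U$-numbers from the first of them. Section~\ref{secLemmas} contains
four lemmas. The multiplicity estimate is proved in Section~\ref{secMult}, the
small polynomials are built in Section~\ref{secPoly}, and the measures are
proved in Section~\ref{secProofs}.

\section{Notation and Results}\label{secResults}

Write $p=p_1/p_2$ in lowest terms, let $p^{[T]}$ be the $T$-th iterate of $p$,
and put $\rho=\log d/\log\delta\ge1$. Iterating \eqref{system} gives
\begin{equation}\label{iterate}
f(z)=A_T(z)f(p^{[T]}(z))+B_T(z),
\end{equation}
where $A_T$ and $B_T$ have entries in $\Qb(z)$. This extends $f$ to a
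meromorphic solution of \eqref{system} on the set where $p^{[T]}(z)\to0$, and
values of $f$ are understood in this sense. We call $y\in\Qb$ \emph{regular} if
the iterates $y_T=p^{[T]}(y)$, $T\geq0$, are finite, tend to $0$ and avoid the
zeros of $z\det A(z)$, and $f$ has no pole at $y$. We then write
$x=f(y)\in\C^n$.

The \emph{house} of an algebraic number is the largest modulus of its
conjugates. The \emph{length} $L(P)$ of a polynomial is the sum of the houses of
its coefficients; it is subadditive and submultiplicative. Throughout,
$K\subset\C$ is a number field, $\cO$ is its ring of integers, and
$X=(X_1,\dots,X_n)$, except in polynomials of one variable.

\begin{theorem}\label{thmMeasure}
Let $d=\delta$ and let $y$ be regular. Then $\trdeg_\Q\Q(x)=t$. Moreover, for
each $K$ there is a constant $C$ such that, for all integers $\Delta\ge1$, every
$P\in\cO[X]$ with $\deg P\le\Delta$ and $P(x)\ne0$ satisfies
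\[
\log|P(x)|\ge-C\Delta^t\bigl(\log L(P)+\Delta^{t+2}\bigr).
\]
If $p$ is a monomial, $\Delta^{t+2}$ may be replaced by $\Delta^2\log2\Delta$.
\end{theorem}

For $p(z)=z^d$, the displayed bound is the one obtained in~\cite{AF26}.

Our constructions depend on two parameters $M\ge D\ge1$, which bound the degrees
in $z$ and in $X$. The parameter $D$ is always an integer. We set
\begin{equation}\label{parameters}
\Theta=MD^t,\qquad \tau=M\Theta^{\rho},\qquad S=MD^t\Theta .
\end{equation}
If $p$ is a monomial, we also allow the choice $\Theta=D\log2M$, with $\tau$ and
$S$ given by the same formulas. The theorem on $U$-numbers needs neither this
second choice nor the rest of the present section.

For a variety $W\subset\mathbb P^n$, let $h(W)$ be its height and $\Dist(x,W)$
its distance to the point $(1:x)$, as in \cite[Chapter~6]{NP} and~\cite{Z}.

\begin{theorem}\label{thmDist}
Let $d<\delta^2$ and let $y$ be regular. There is an $\varepsilon>0$ with the
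following property. If $W\subset\mathbb P^n$ is defined over $\Q$ and has pure
dimension $k$, and if $M\ge D\ge1$ satisfy
\[
D^{k+1}h(W)+\tau D^k\deg W\le\varepsilon S,
\]
then $\log\Dist(x,W)\ge-S$.
\end{theorem}

\begin{corollary}\label{corDist}
In the setting of Theorem~\ref{thmDist}, write $h=h(W)$ and $\Delta=\deg W$. The
following hold with a constant $C$ independent of $W$.
\begin{enumerate}
\item If $p$ is a monomial and $k<t$, then
\[
\log\Dist(x,W)\ge
-C\Bigl(h\Delta^{\frac{k+1}{t-k}}+\Delta^{\frac{t+2}{t-k}}\log2\Delta\Bigr).
\]
\item If $\kappa:=t(2-\rho)-k>\rho-1$ and $h^{(\kappa+1-\rho)/2}\ge C\Delta$,
then
\[
\log\Dist(x,W)\ge-Ch^{1+t(\rho-1)/\kappa}\Delta^{2t/\kappa}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C'$ be a large constant. In the first case take $\Theta=D\log 2M$,
$D=\lceil C'\Delta^{1/(t-k)}\rceil$, and the least $M\ge D$ with
$\varepsilon S\ge2D^{k+1}h$. In the second take $\Theta=MD^t$, $M=h^{1/2}$ and
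$D=\lceil C'(\Delta M^{\rho-1})^{1/\kappa}\rceil$.
\end{proof}

\begin{remark}\label{scope}
Part~1 of the corollary implies the inequality of \cite[Theorem~1]{Z} for
$d=\delta$ as soon as $h\gg\Delta^{1/(t-k)}\log2\Delta$. Part~2 is the
inequality of \cite[Theorem~10]{Z}. Our two restrictions on $h$ are absent from
the statements of~\cite{Z}, and I do not prove those inequalities for
smaller~$h$. Up to constants, however, the restrictions are the hypothesis
$D_0\ge D$ of \cite[Propositions~36 and~38]{Z}, which the proofs there need.
Likewise, Theorem~\ref{thmMeasure} gives the explicit exponent $2n+1$ of
\cite[Theorem~19]{Z} when $h(P)\ge\deg P$, and $2n+2$ in general.

I do not treat transcendental points \cite[Theorem~6]{Z}, nor
\cite[Theorem~1]{Z} with $d>\delta$. The proof of the latter rests on
\cite[Lemma~33]{Z}, which asserts that the Taylor coefficients of $f$ grow
polynomially whenever $p$ is a polynomial. That assertion is false. For
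$p=z^2+z^3$, the series $\chi=\sum_{j\ge0}p^{[j]}$ satisfies
$\chi(z)=\chi(p(z))+z$ and has non-negative coefficients, and it diverges at the
fixed point $(\sqrt5-1)/2<1$ of $p$.
\end{remark}

\section{Application to $U$-numbers}\label{secU}

\begin{theorem}\label{thmU}
Let $d=\delta$. Let $\alpha\ne0$ be an algebraic number such that
$p^{[T]}(\alpha)\to0$ and $f_1(\alpha)$ is finite. Then either $f_1(\alpha)$ is
algebraic, or there are $C,\eta>0$ such that every non-zero $P\in\Z[X]$ in one
variable satisfies
\[
|P(f_1(\alpha))|\ge\exp\bigl(-C(h(P)+1)(\deg P)^{\eta}\bigr).
\]
In particular, $f_1(\alpha)$ is not a $U$-number.
\end{theorem}

\begin{proof}
Choose a punctured disc $0<|z|<r$ on which $f$ converges, $0<|p(z)|\le|z|/2$,
and none of $a$, $p_2$, $p'$, $\det A$ vanishes. Since $d=\delta$, the only
preimage of $0$ under $p$ on the Riemann sphere is $0$. Hence some iterate
$y=p^{[T]}(\alpha)$ lies in the punctured disc.

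Let $m$ bound the orders of the poles of $A_T$ at $\alpha$, and put
$g=(f,f',\dots,f^{(m)})$. Expand the first row of \eqref{iterate} in powers of
$z-\alpha$ and take the constant term. This gives $f_1(\alpha)=\ell(g(y))$,
where $\ell$ is a polynomial of degree at most $1$ over some number field $K$.

Divide \eqref{system} by $a$ and differentiate up to $m$ times. We obtain a
system for $g$ whose matrix is block triangular, with diagonal blocks
$(p')^jA/a$ for $0\le j\le m$. Multiplication by a power of $ap_2$ brings it to
the form \eqref{system}, with a determinant that has no zero in the punctured
disc. So $y$ is regular for the new system. Let $t'\ge1$ be its transcendence
degree.

Suppose that $f_1(\alpha)$ is transcendental, and let $N$ be a denominator of
$\ell$. If $P$ has degree $\Delta\ge1$, then $N^\Delta P(\ell)$ has coefficients
in $\cO$, degree at most $\Delta$ and length at most $e^{h(P)+O(\Delta)}$, and
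it does not vanish at $g(y)$. Theorem~\ref{thmMeasure} gives the result with
$\eta=2t'+2$.
\end{proof}

\section{Auxiliary lemmas}\label{secLemmas}

From now on $d<\delta^2$, the point $y$ is regular, and $f_1,\dots,f_t$ are
algebraically independent over $\C(z)$. If $p$ is a monomial, we rescale $z$ so
that $p(z)=z^d$. We enlarge $K$ so that it contains $\sqrt{-1}$, $y$, the
coefficients of the system, and the Taylor coefficients of $f$ of index at most
$1+\ord a$. Here $\ord$ is the order at $0$. After clearing denominators,
$p_1,p_2,a,A,B$ have coefficients in $\cO$.

The positive constants $c,C$, and those implied by $O$, $\ll$ and $\asymp$,
depend only on the system, $f$, $y$ and $K$. They may change from line to line.
For either choice of $\Theta$, the quantities \eqref{parameters} increase with
$M$ and $D$, and doubling $M$ or $D$ multiplies them by a bounded factor. Also
$\Theta\gg1$ and $D+M\Theta+\log S\ll\tau$.

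We use two classical facts \cite[Chapter~I]{La2}.
\begin{itemize}
\item \emph{Liouville's inequality.} A non-zero element of $\cO$ of house at
most $H$ has modulus at least $H^{-[K:\Q]}$.
\item \emph{Siegel's lemma.} A system of at most $u/2$ homogeneous linear
equations in $u$ unknowns, with coefficients in $\cO$ of house at most $H\ge1$,
has a non-zero solution in $\cO$ with houses $O(uH)$.
\end{itemize}

The first lemma is standard; compare~\cite{To}. Its second part serves only for
the choice $\Theta=D\log2M$. The infinite product in its proof also appears
in~\cite{BBC}, and the gain from polynomial growth goes back to~\cite{Ph}.

\begin{lemma}\label{coefficients}
We have $f\in K[[z]]^n$, and the following hold for $i\ge0$ and $D\ge1$.
\begin{enumerate}
\item The coefficients of $1,z,\dots,z^i$ in the monomials $f^\mu$ with
$|\mu|\le D$ have houses, and a common denominator, bounded by $e^{C(i+D)}$.
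\item If $p(z)=z^d$, there is a fixed convergent series $g_0\in1+zK[[z]]$ such
that the same holds for the series $g_0^Df^\mu$ with the bound $(i+2)^{CD}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $m=1+\ord a$, and write $f=\varphi+z^mg$ with $\deg\varphi\le m$ and
$g(0)=0$. Then $g=\tilde A\,g(p)+\tilde B$, where $\tilde A=p^mA/(z^ma)$ and
$\tilde B$ have entries in $K(z)$. The matrix $\tilde A$ vanishes at $0$, and
hence so does $\tilde B$. Therefore
\[
g(z)=\sum_{j\ge0}\tilde A(z)\tilde A(p(z))\cdots\tilde A(p^{[j-1]}(z))\,
\tilde B(p^{[j]}(z))\in K[[z]]^n .
\]
Under each embedding of $K$, this sum converges uniformly on a small disc where
$|p(z)|\le|z|$ and $\|\tilde A(z)\|\le1/2$. Cauchy's inequality now bounds the
houses. Next choose an integer $N\geq1$ such that $\tilde A(Nz)$, $\tilde B(Nz)$
and $p(Nz)/(Nz)$ have Taylor coefficients in $\cO$. Then
$p^{[j]}(Nz)\in Nz\,\cO[[z]]$ for all $j$, so $g(Nz)\in\cO[[z]]^n$. This bounds
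the denominators.

2. Write $a=\gamma z^s\beta(z)$ with $\gamma\in K$ and $\beta(0)=1$, and put
$g_0=\prod_{j\ge0}\beta(z^{d^j})$. The vector $G=(g_0,g_0f)$ satisfies
$z^sG(z)=E(z)G(z^d)$ for a matrix $E$ over $K[z]$. So for $i>2s$, the $i$-th
coefficient of $G$ is a sum of boundedly many coefficients of index at most
$3i/4$, each multiplied by a matrix from a fixed finite set. The recursion has
depth $O(\log(i+2))$, which gives the bound $(i+2)^C$ for $G$. Finally,
$g_0^Df^\mu$ is a product of $D$ components of $G$.
\end{proof}

Since $f$ has coefficients in $K$, its transcendence degree over $K(z)$ is
also $t$.

\begin{lemma}\label{coordinates}
Let $\theta=(\theta_1,\dots,\theta_u)$ be algebraically independent over $K$,
and let $\xi_1,\dots,\xi_n$ be algebraic over $K(\theta)$. Fix a basis of
$K(\theta,\xi)$ over $K(\theta)$ that contains $1$. There are a non-zero
$\beta\in\cO[\theta]$ and a constant $C$, depending on these data, with the
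following property. If $R\in\cO[X]$ has degree at most $D$, then the coordinates
of $\beta^DR(\xi)$ are polynomials in $\cO[\theta]$ of degree at most $CD$ and
length at most $L(R)e^{CD}$.
\end{lemma}

\begin{proof}
Choose $\beta$ so that the matrices of multiplication by
$\beta,\beta\xi_1,\dots,\beta\xi_n$ have entries in $\cO[\theta]$. For
$|\mu|\le D$, we obtain $\beta^D\xi^\mu$ by applying $D$ of these matrices
to~$1$.
\end{proof}

We say that $P\in K[z,X]$ has \emph{bidegree at most $(M,D)$} if $\deg_zP\le M$
and its total degree in $X$ is at most $D$. We write $\nu(P)=\ord P(z,f(z))$.

\begin{lemma}\label{transforms}
Let $M\ge D\ge1$ be integers, let $P\in\cO[z,X]$ have bidegree at most $(M,D)$,
and suppose that $F=P(z,f)\ne0$. There are polynomials $P^{(T)}\in\cO[z,X]$,
$T\ge0$, with $P^{(0)}=P$, of bidegree at most $(Cd^TM,D)$, such that
\begin{gather}
\delta^T\nu(P)\le\nu(P^{(T)})\le\delta^T(\nu(P)+CD),\label{orderT}\\
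L(P^{(T)})\le L(P)e^{Cd^TM},\qquad
|P^{(T)}(y,x)|=|F(y_T)|\,e^{O(d^TM)}.\label{valueT}
\end{gather}
Moreover, $-\log|y_T|\asymp\delta^T$ for all large $T$.
\end{lemma}

\begin{proof}
The numbers $u_T=-\log|y_T|$ tend to infinity and satisfy
$|u_{T+1}-\delta u_T|\le C$. Hence $u_{T+1}-C\ge\delta(u_T-C)$ and
$u_{T+1}+C\le\delta(u_T+C)$, which proves the last assertion.

Put $q=\det A$, $m_0=M$ and $m_{j+1}=dm_j+C_0D$, where $C_0$ is a large integer
constant. Then $m_j\ll d^jM$. Define
\[
P^{(j+1)}(z,X)=p_2^{m_j}q^D\,P^{(j)}\bigl(p,\;A^{-1}(aX-B)\bigr).
\]
By induction this polynomial lies in $\cO[z,X]$, has bidegree at most
$(m_{j+1},D)$, and has length at most $L(P^{(j)})e^{Cm_j}$. By \eqref{system},
\[
P^{(T)}(z,f(z))=F(p^{[T]}(z))
\prod_{j=0}^{T-1}p_2(p^{[j]}(z))^{m_{T-1-j}}\,q(p^{[j]}(z))^D .
\]
Taking orders gives \eqref{orderT}, because $p_2(0)\ne0$. Setting $z=y$ gives
\eqref{valueT}, because regularity implies $\log|p_2(y_j)|=O(1)$ and
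$\log|q(y_j)|=O(\delta^j)$.
\end{proof}

\begin{lemma}\label{digits}
Let $v_0,\dots,v_l$ and $b$ be positive numbers with $v_{i-1}\le bv_i$ for
$1\le i\le l$. Every $s\in[0,bv_0]$ can be written as
$s=e_0v_0+\dots+e_lv_l+r$, with integers $0\le e_i\le b$ and with $0\le r<v_l$.
\end{lemma}

\begin{proof}
Divide $s$ by $v_0$, divide the remainder by $v_1$, and continue.
\end{proof}

\section{Multiplicity estimate}\label{secMult}

Let $V(M,D)$ be the $K$-vector space of series $P(z,f)$ with $P$ of bidegree at
most $(M,D)$. Let $\omega(M,D)$ be the largest order of a non-zero element of
this space. For integers $M,D\ge1$ we have
\begin{equation}\label{dimension}
(M+1)\binom{D+t}{t}\le\dim V(M,D)\ll(M+D)D^t .
\end{equation}
The lower bound counts the monomials in $z,f_1,\dots,f_t$. The upper bound
follows from Lemma~\ref{coordinates} with $\theta=(z,f_1,\dots,f_t)$ and
$\xi=f$. By linear algebra, $\omega(M,D)\ge\dim V(M,D)-1\gg MD^t$.

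The reverse inequality is the multiplicity estimate of Nishioka
\cite[Theorem~4.3]{Ni} and Zorin~\cite{Z2}, here in the range $d<\delta^2$. We
prove it directly.

\begin{proposition}\label{multiplicity}
For $M\ge D\ge1$ we have $\omega(M,D)\ll MD^t$.
\end{proposition}

\begin{proof}
It is enough to consider powers of $2$. Fix $M^*$, and let $\lambda$ be the
maximum of $\omega(M,D)/(MD^t)$ over the powers of $2$ with $1\le D\le M\le M^*$.
We must bound $\lambda$ independently of $M^*$, and we may assume $\lambda\ge2$.
Let the maximum be attained at $(M,D)$, with $D=2^l$.

For $0\le i\le l$ put $M_i=M/2^i$ and $D_i=D/2^i$. Choose $P_i\in\cO[z,X]$ of
bidegree at most $(M_i,D_i)$ with $\nu(P_i)=\omega(M_i,D_i)$. Then
\[
M_iD_i^t\ll\nu(P_i)\le\lambda M_iD_i^t,
\]
with equality on the right for $i=0$. In particular \eqref{orderT} gives
$\nu(P_i^{(j)})\asymp\delta^j\nu(P_i)$ for all $j\geq 0$.

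Let $T_i\ge0$ be least with $\delta^{T_i}\nu(P_i)\ge\lambda M_iD_i^t$, and let
$T$ be least with $\delta^T\ge\lambda$. Then
$\nu(P_i^{(T_i)})\asymp\lambda M_iD_i^t$. Both $\delta^{T_i}$ and $\delta^T$ are
$O(\lambda)$, so $d^{T_i}$ and $d^T$ are $O(\lambda^\rho)$. Consider the list
\[
P_0^{(T)},\ P_0^{(T-1)},\ \dots,\ P_0^{(0)},\quad
P_1^{(T_1)},\ P_2^{(T_2)},\ \dots,\ P_l^{(T_l)} .
\]
The first order in the list is at least $\lambda^2MD^t$, the last is
$O(\lambda M)$, and consecutive orders have bounded ratio. Summing two geometric
series, we see that the degrees in $z$ add up to $O(\lambda^\rho M)$. The
degrees in $X$ add up to at most $(T+2)D\ll D\log\lambda$.

By Lemma~\ref{digits}, every integer $s$ with $0\le s\le\lambda^2MD^t$ is the
order of a product of members of the list, with bounded exponents, times a power
$z^r$ with $r\ll\lambda M$. All the resulting series lie in
$V(C\lambda^\rho M,\,CD\log\lambda)$. Series of distinct orders are linearly
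independent, so \eqref{dimension} gives
\[
\lambda^2MD^t\ll\lambda^\rho M\,(D\log\lambda)^t .
\]
Since $\rho<2$, this bounds $\lambda$.
\end{proof}

\section{Polynomial sequences}\label{secPoly}

We first construct one polynomial whose value at $x$ has known size.

\begin{proposition}\label{small}
For all integers $M\ge D\ge1$ there are $R\in\cO[X]$ and a number $v\asymp S$
such that
\[
\deg R\le D,\qquad\log L(R)\ll\tau,\qquad\log|R(x)|=-v+O(\tau).
\]
\end{proposition}

\begin{proof}
We look for $P\in\cO[z,X_1,\dots,X_t]$ of bidegree at most $(M,D)$. It has
$u=(M+1)\binom{D+t}{t}\asymp MD^t$ coefficients. Put $F=P(z,f)$. Let $G=F$ if
$\Theta=MD^t$, and $G=g_0^DF$ if $\Theta=D\log2M$. Write $G=\sum\gamma_iz^i$.

For $i\ll MD^t$, the relevant bound of Lemma~\ref{coefficients} is
$e^{O(\Theta)}$. Siegel's lemma therefore gives a non-zero $P$ with
$\log L(P)\ll\Theta$ and $\gamma_i=0$ for $i<\lfloor u/2\rfloor$. We have
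$F\ne0$, because $f_1,\dots,f_t$ are algebraically independent. By
Proposition~\ref{multiplicity}, $\nu:=\ord F\asymp MD^t$.

Lemma~\ref{coefficients} and Liouville's inequality now give
\[
|\gamma_\nu|\ge e^{-C\Theta},\qquad
|\gamma_{\nu+j}|\le e^{C(j+1)\Theta}\quad(j\ge0).
\]
Let $C'$ be a large constant. For $0<|z|\le e^{-C'\Theta}$, the terms of $G(z)$
after $\gamma_\nu z^\nu$ add up to at most half its modulus, and
$\log|g_0(z)|=O(1)$ in the monomial case. Thus
\[
\log|F(z)|=\nu\log|z|+O(\Theta)\qquad(0<|z|\le e^{-C'\Theta}).
\]
By Lemma~\ref{transforms}, there is a $T$ with
$C'\Theta\le-\log|y_T|\asymp\delta^T\asymp\Theta$. Then $d^TM\asymp\tau$. Let
$N$ be a denominator of $y$, and put
\[
R(X)=N^{\deg_zP^{(T)}}P^{(T)}(y,X),\qquad v=-\nu\log|y_T|\asymp S .
\]
The required bounds follow from \eqref{valueT}.
\end{proof}

Products of these polynomials have values of every size. Sums of such products
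therefore approximate every complex number.

\begin{lemma}\label{dense}
There is a constant $b\geq1$ with the following property. Let $M\ge D\geq1$ be
powers of $2$. For every $w\in\C$ there is an $R\in\cO[X]$ with
\[
\deg R\le2bD,\qquad L(R)\le|w|+e^{C\tau},\qquad|R(x)-w|\le e^{-S+C\tau}.
\]
\end{lemma}

\begin{proof}
Write $D=2^l$. For $0\le i\le l$, let $R_i$ and $v_i$ be given by
Proposition~\ref{small} for the pair $(M/2^i,D/2^i)$. The parameter $\tau$ of
this pair is at most $2^{-i}\tau$. There is a constant $b\geq 1$ with
$S\le bv_0$ and $v_{i-1}\le bv_i$ for all $i$, and we have
$v_l\ll M\Theta\ll\tau$. For $s\in[0,S]$, take the digits $e_i$ of
Lemma~\ref{digits} and put $\Pi_s=\prod_iR_i^{e_i}$. Summing over $i$ gives
\[
\deg\Pi_s\le2bD,\qquad\log L(\Pi_s)\ll\tau,\qquad
\bigl|\log|\Pi_s(x)|+s\bigr|\le C_1\tau
\]
for some constant $C_1$.

After subtracting a Gaussian integer from $w$, we may assume $|w|\le1$. If
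$|w|\le e^{-S+C_1\tau+1}$, we stop. Otherwise $s=C_1\tau+1-\log|w|$ lies in
$[0,S]$, and
\[
|w|e^{-2C_1\tau-1}\le|\Pi_s(x)|\le|w|/e .
\]
Let $m$ be a Gaussian integer nearest to $w/\Pi_s(x)$. Then $|m|\le e^{C\tau}$
and $|w-m\Pi_s(x)|\le|w|/e$. Replace $w$ by $w-m\Pi_s(x)$ and repeat. We stop
after at most $S$ steps. Let $R$ be the sum of the initial Gaussian integer and
the polynomials $m\Pi_s$. Since $\log S\ll\tau$, it has the required length.
\end{proof}

\begin{proposition}\label{basis}
Let $D\ge1$ be an integer and let $M\ge D$ be real. The space of polynomials of
degree at most $D$ in $K[X]$ has a basis consisting of polynomials $Q\in\cO[X]$
with
\[
\log L(Q)\ll\tau,\qquad|Q(x)|\le e^{-cS+C\tau}.
\]
\end{proposition}

\begin{proof}
If $D<2b$, then $S\ll\tau$ and the monomials will do. Otherwise, apply
Lemma~\ref{dense} to the largest powers of $2$ not exceeding $M$ and $D/2b$.
This changes $\tau$ and $S$ by bounded factors. For each $\mu$ with $|\mu|\le D$,
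let $R_\mu$ be the polynomial obtained for $w=x^\mu/2$, and put
\[
Q_\mu=X^\mu-2R_\mu .
\]
These polynomials have degree at most $D$ and satisfy both bounds. Their matrix
in the basis of monomials is congruent to the identity modulo $2\cO$, so its
determinant is not zero.
\end{proof}

\section{Proofs of the Measures}\label{secProofs}

\begin{proof}[Proof of Theorem~\ref{thmMeasure}]
Here $\rho=1$, so $S=\tau D^t$. Let $u=\trdeg_\Q\Q(x)$. By \eqref{iterate}, the
germs of the $f_i$ at $y$ have transcendence degree at most $t$ over $K(z)$. A
polynomial relation among $t+1$ of them, chosen not divisible by $z-y$,
specializes to a non-trivial relation among their values. Hence $u\le t$.

Let $\Gamma_D\subset\C$ be the $K$-vector space of the values $R(x)$ with
$R\in K[X]$ of degree at most $D$, and let $N_D$ be its dimension. Apply
Lemma~\ref{coordinates} with $\xi=x$ and a transcendence basis $\theta$ of
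$K(x)$. Listing the coefficients of the coordinates gives an injective
$K$-linear map
\[
\iota:\Gamma_D\to K^m,\qquad m\ll D^u .
\]
For $R\in\cO[X]$, the entries of $\iota(R(x))$ lie in $\cO$ and have house at
most $L(R)e^{CD}$. In particular $N_D\ll D^u\le D^t$.

Suppose that $R_1,\dots,R_N\in\cO[X]$ have degree at most $D$ and that their
values at $x$ form a basis of $\Gamma_D$, so that $N=N_D$. Write
$1=\sum\beta_iR_i(x)$ with $\beta_i\in K$. Apply $\iota$, and keep $N$
coordinates on which the vectors $\iota(R_i(x))$ are independent. By Cramer's
rule, each $\beta_i$ is a quotient of two elements of $\cO$ of house at most
$N!\,e^{CND}\prod_jL(R_j)$. Liouville's inequality bounds the denominator from
below. Since $\log N\ll D$, we obtain
\begin{equation}\label{cramer}
\max_i\log|R_i(x)|\ge-C\Bigl(ND+\sum_{j=1}^N\log L(R_j)\Bigr).
\end{equation}

First choose all the $R_i$ from the basis of Proposition~\ref{basis}. Then
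\eqref{cramer} gives $\tau D^t\ll\tau D^u$ for every $D$. Hence $u=t$.

Now let $P$ be as in the statement and put $h=\log L(P)$. Let $J$ be a large
integer; until $J$ is fixed, the constants do not depend on it. The $J$
differences $N_{j\Delta}-N_{(j-1)\Delta}$, for $J<j\le2J$, add up to at most
$N_{2J\Delta}\ll(J\Delta)^t$. So there is a $D=j\Delta$ with $J<j\le2J$ and
\[
N_D-N_{D-\Delta}\ll D^t/J .
\]
Let $M\ge D$ be least with $\tau\ge J(h+D)$.

Since $P(x)\ne0$, the subspace $P(x)\Gamma_{D-\Delta}$ of $\Gamma_D$ has
dimension $N_{D-\Delta}$. Choose a basis of it among the values of the
polynomials $X^\mu P$ with $|\mu|\le D-\Delta$. Complete it to a basis of
$\Gamma_D$ with the values of $N_D-N_{D-\Delta}$ polynomials from
Proposition~\ref{basis}. For this choice, the bracket in \eqref{cramer} is
\[
\ll D^t(h+D)+\tau D^t/J\ll S/J .
\]
We also have $|x^\mu|\le e^{CD}$ and $D\le\tau\le S/J$. Hence \eqref{cramer}
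becomes
\[
\max\bigl(\log|P(x)|,\,-cS\bigr)\ge-CS/J .
\]
Fix $J>C/c$. Then the maximum must be $\log|P(x)|$, and so
$\log|P(x)|\ge-c\tau D^t$. Finally $D\ll\Delta$, and the choice of $M$ gives
$\tau\ll h+\Delta^{t+2}$ when $\Theta=MD^t$. When $\Theta=D\log2M$, it gives
$\tau\ll h+\Delta^2\log2\Delta$.
\end{proof}

The theorem on $U$-numbers is now proved. Theorem~\ref{thmDist} is a statement
about Chow forms, and for it alone we quote two of their basic properties.

An unmixed homogeneous ideal $I\subset K[X_0,\dots,X_n]$ has a degree $\deg I$,
a height $h(I)\ge0$ and an absolute value $|I(x)|$ at $(1:x)$; see
\cite[Chapter~3, \S4]{NP}. If $I$ is the ideal of $W$, then
\[
\deg I=\deg W,\qquad h(I)\ll h(W)+\deg W,\qquad
|I(x)|=\Dist(x,W)\,e^{O(\deg W)},
\]
because the two sets of definitions apply different norms to the same Chow form.
Dimensions below are projective.
\begin{itemize}
\item[(i)] \cite[Chapter~3, Proposition~4.7]{NP}. Let $\mathfrak p_j$ be the
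associated primes of $I$, with exponents $k_j$. Then
$\sum k_j\deg\mathfrak p_j=\deg I$, and
\[
\sum k_jh(\mathfrak p_j)\le h(I)+C\deg I,\qquad
\sum k_j\log|\mathfrak p_j(x)|\le\log|I(x)|+C\deg I .
\]
\item[(ii)] \cite[Chapter~3, Proposition~4.11]{NP}. Let $\mathfrak p$ be a
homogeneous prime of dimension $k\geq0$, and let $Q\notin\mathfrak p$ be a form
of degree $D\geq 1$ and logarithmic Weil height $h(Q)$. Put
$H=Dh(\mathfrak p)+(h(Q)+D)\deg\mathfrak p$ and
$\|Q\|_x=|Q(1,x)|/(|Q|\,|(1,x)|^D)$, with maximum norms. If $k\ge1$, there is an
unmixed homogeneous ideal $I'$ of dimension $k-1$ with
\[
\deg I'\le D\deg\mathfrak p,\qquad h(I')\le CH,\qquad
|I'(x)|\le e^{CH}\max\bigl(\|Q\|_x,|\mathfrak p(x)|\bigr).
\]
If $k=0$, the last inequality holds with $1$ on the left.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmDist}]
For $I$ of dimension $k$, put $\sigma(I)=D^{k+1}h(I)+\tau D^k\deg I$. We show by
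induction on $k$ that there is a constant $C_k$ such that
\[
C_k\sigma(I)\le S\quad\Longrightarrow\quad\log|I(x)|\ge-C_k\sigma(I).
\]
Applied to the ideal of $W$, this proves the theorem for small $\varepsilon$.

Since $D\ll\tau$, property (i) gives $\sum k_j\sigma(\mathfrak p_j)\ll\sigma(I)$.
So, at the cost of enlarging $C_k$, we may assume that $I=\mathfrak p$ is prime.
Homogenize the basis of Proposition~\ref{basis} in degree $D$. It spans all
forms of degree $D$, so one of its members $Q$ lies outside $\mathfrak p$. We
have $h(Q)\ll\tau$, and Liouville's inequality gives
$\|Q\|_x\le e^{-cS+C\tau}$.

Apply (ii). Here $H\ll\sigma(\mathfrak p)$, and
$\sigma(I')\ll\sigma(\mathfrak p)$ if $k\ge1$. So for large $C_k$ the induction
hypothesis applies to $I'$. Both for $k=0$ and for $k\ge1$ we obtain
\[
\max\bigl(\log|\mathfrak p(x)|,\,-cS\bigr)\ge-C\sigma(\mathfrak p),
\]
with $C$ independent of $C_k$. If $C_k>\max(C,C/c)$, the maximum must be
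$\log|\mathfrak p(x)|$, and the induction is complete.
\end{proof}

\end{document}
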